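# A short proof of the Petersen–Voigtlaender theorem, without approximate multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Voigtlaender showed that fixed-depth ReLU networks with $O(\varepsilon^{-p(d-1)/\beta})$ quantized weights approximate piecewise smooth functions with $C^\beta$ interfaces to within $\varepsilon$ in $L^p$. They also showed that this size and their depth are nearly optimal. We give a short, self-contained proof of the upper bound and of both lower bounds. The construction uses no sawtooth, squaring, multiplication or monomial networks. It rests on one exact two-neuron identity and on Taylor expansion in the variables $e^{x_i}$. It also removes the logarithmic factor from the depth. For smooth functions the resulting depth is within three layers of optimal.

## 1. The theorem

We use the setting of [PV]. Let $I^d=[-\frac12,\frac12]^d$, let $p,\beta,B>0$ and $r\in\mathbb N$, and write $\beta=n+\sigma$ with $n\in\mathbb N_0$ and $0<\sigma\le1$.

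**Functions.** The norm $\|f\|_\beta$ is the maximum of the sup norms of the derivatives of $f$ of order at most $n$ and the $\sigma$-Hölder constants of those of order $n$. Put $\mathcal F_{\beta,d,B}=\{f\in C^n(I^d):\|f\|_\beta\le B\}$.

For $d\ge2$, a *horizon function* is a function $\mathbf 1[x_i+\gamma(\hat x_i)\ge0]$ on $I^d$. Here $\gamma\in\mathcal F_{\beta,d-1,B}$, and $\hat x_i$ is $x$ without its $i$-th coordinate. A set $K\subset I^d$ belongs to $\mathcal K_{r,\beta,d,B}$ if, on each closed $\ell^\infty$-ball of radius $2^{-r}$ in $I^d$, its indicator $\chi_K$ agrees with some horizon function. Put
$$\nu=p(d-1)/\beta,\qquad \beta'=d/\nu .$$

**Networks.** A network of depth $L$ is $\Phi=T_L\circ\varrho\circ T_{L-1}\circ\dots\circ\varrho\circ T_1$, where the $T_\ell$ are affine and the activation $\varrho$ acts coordinatewise. Its weights are the matrix entries and biases of the $T_\ell$. They are *$(s,\varepsilon)$-quantized* if they lie in $[-\varepsilon^{-s},\varepsilon^{-s}]\cap2^{-s\lceil\log_2(1/\varepsilon)\rceil}\mathbb Z$. The ReLU is $\rho(t)=\max\{t,0\}$.

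**Theorem 1 (approximation).** *For each target $f$ below and each $\varepsilon\in(0,\frac12)$, there is a ReLU network $\Phi$ with $(s,\varepsilon)$-quantized weights and $\|f-\Phi\|_{L^p(I^d)}<\varepsilon$ that satisfies the following bounds.*

| | target $f$ | nonzero weights | depth | values on $\mathbb R^d$ |
|---|---|---|---|---|
| (a) | $f\in\mathcal F_{\beta,d,B}$, $d\ge1$ | $c\,\varepsilon^{-d/\beta}$ | $2\lceil\frac{\beta}{2d}\rceil+3$ | $[-\lceil B\rceil,\lceil B\rceil]$ |
| (b) | $\chi_K$, with $K\in\mathcal K_{r,\beta,d,B}$ | $c\,\varepsilon^{-\nu}$ | $\frac{\beta}{d-1}+9$ | $[0,1]$ |
| (c) | $\chi_Kg$, with $K$ as in (b), $g\in\mathcal F_{\beta',d,B}$ | $c\,\varepsilon^{-\nu}$ | $\max\{1,\frac1p\}\frac{\beta}{d-1}+9$ | $[-\lceil B\rceil,\lceil B\rceil]$ |

*The constants $c$ and $s\in\mathbb N$ depend only on $d,\beta,B,p$ and, in (b) and (c), on $r$. In (a), $c$ does not depend on $p$.*

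For the lower bound on size, fix any activation $\varrho:\mathbb R\to\mathbb R$ and any $C_0>0$. For each $\varepsilon\in(0,\frac12)$ fix a set $\mathcal W_\varepsilon$ of at most $2^{\lceil C_0\log_2(1/\varepsilon)\rceil}$ real numbers. Let $M_\varepsilon(f)$ be the least $M\ge1$ such that some network with at most $M$ nonzero weights, all in $\mathcal W_\varepsilon$, computes a measurable function within $\varepsilon$ of $f$ in $L^p(I^d)$. If there is no such $M$, put $M_\varepsilon(f)=\infty$.

**Theorem 2 (size is needed).**

*(a) There is $c=c(d,p,\beta,B,C_0)>0$ such that, for each $\varepsilon\in(0,\frac12)$, some horizon function $f$ has $M_\varepsilon(f)\ge c\,\varepsilon^{-\nu}/\log_2(1/\varepsilon)$.*

*(b) If $\psi(\varepsilon)=o\big(\varepsilon^{-\nu}/\log_2(1/\varepsilon)\big)$, then a single horizon function $f$ has $M_\varepsilon(f)>\psi(\varepsilon)$ along a sequence $\varepsilon\to0$.*

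**Theorem 3 (depth is needed).** *Let $\Omega\subset\mathbb R^d$ be open and connected, and let $f\in C^2(\Omega)$ be non-affine. There is $c=c(f,p)>0$ such that every ReLU network $\Phi:\mathbb R^d\to\mathbb R$ with depth $L$, $M$ nonzero weights and $N$ neurons (inputs and output included) satisfies*
$$\|f-\Phi\|_{L^p(\Omega)}\ge cP^{-2},\qquad P=\min\{(2M+1)^{\lfloor L/2\rfloor},\ (N-1)^{L-1}\}.$$

Consequently, error $O(\varepsilon)$ with $O(\varepsilon^{-\theta})$ weights forces $2\lfloor L/2\rfloor\ge1/\theta$ for small $\varepsilon$. The rate in Theorem 1(a) therefore requires depth $2\lceil\beta/(2d)\rceil$, and the rate in (c) requires depth $\beta/(p(d-1))$.

## 2. Previous work and what is new

**The original results.** Theorems 1–3 contain the main results of [PV] at full strength.

- Theorem 1 gives Theorem 3.1, Lemma 3.4, Theorem 3.5 and Corollary 3.7 of [PV]. With $\beta_0=\max\{\beta,\beta'\}$, the depths stated there for (a), (b) and (c) are
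$$(2+\lceil\log_2\beta\rceil)(11+\tfrac\beta d),\quad(3+\lceil\log_2\beta\rceil)(11+\tfrac{2\beta}d),\quad(4+\lceil\log_2\beta_0\rceil)(12+\tfrac{3\beta_0}d).$$
In each case our depth is smaller than the second factor alone.
- Theorem 2 gives their Theorems 4.2 and 4.3. For the latter, take $\psi(\varepsilon)=\varepsilon^{-\nu}/(\log_2\frac1\varepsilon\cdot\log_2\log_2\frac1\varepsilon)$. We do not need their assumptions that $\varrho(0)=0$ and that the weight sets are nested.
- Theorem 3 gives their Theorem 4.5, because $P\le\min\{M+d,N-1\}^L$. It assumes $C^2$ instead of $C^3$.

**Earlier proofs.** The upper bound in [PV] is a chain of twelve statements. Following Yarotsky [Y], it builds squares from sawtooth functions, products from squares, and monomials from trees of products. Polynomial, cutoff and Heaviside networks come next, with error and quantization tracked at each stage. The lower bounds use an entropy theorem of Clements, an interpolation inequality, explicit encoders, and several lemmas on affine approximation.

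The later proofs of these high-order ReLU rates that I know also use approximate multiplication. Examples are [SH], [LSYZ], the textbook [PZ, Ch. 7], and Nagler's recent self-contained treatment [N]. For Hölder functions, [N] obtains the sharp uniform error $(W^2L^2\log W)^{-\beta/d}$ at width $O(W)$ and depth $O(L)$. Its further coding machinery gains a logarithm in size, which we do not reprove. Kinn and Petersen [KP] build their 2026 results on piecewise smooth functions on the construction of [PV], and inherit its logarithmic factor in the depth.

**What is new.** The main contribution is the proof of Theorem 1, together with the depth bounds it yields. We expand the target locally in exponentials $e^{\alpha\cdot x}$ rather than monomials. Every product that then occurs has a step function as one factor, and a single hidden layer computes such a product *exactly* away from the jumps. This one operation evaluates the exponentials, locates the cell, applies the coefficients and creates the discontinuity. The product tree disappears, and with it the logarithm in the depth. Quantization is done once, at the end.

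The lower bounds are streamlined versions of known arguments. Beyond calculus, the paper uses only Baire's theorem and Hoeffding's bound $\Pr[\mathrm{Bin}(m,\frac12)\le m/4]\le e^{-m/8}$.

**Borrowed ideas.**

- Digit extraction and multiplication by a digit inside a network appear in [LS] and [SS]. Indexing cells while discarding thin strips is standard; see [LSYZ].
- Evaluating $e^t$ digit by digit is the classical method of Briggs [M]. Huybrechs [H] approximates $e^{\pm t}$ with ReLU networks by a related folding recursion.
- Theorem 2 combines the bump construction of [KT], the network counting of [BGKP], and the use of Baire's theorem in [PV].
- Counting affine pieces along lines follows [T, Y, SS]. The exponent $\lfloor L/2\rfloor$ is due to [GKNV].

## 3. Proof of Theorem 1

Constants, including those in $O(\cdot)$, never depend on the target function or on the accuracy parameters.

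### 3.1. One operation

For $\Lambda>0$,
$$\rho(\Lambda t+y)-\rho(\Lambda t)=\mathbf 1[t>0]\,y\qquad\text{whenever }|y|\le\Lambda|t|.\tag{1}$$
Indeed, both arguments of $\rho$ are nonnegative if $t>0$, and both are nonpositive otherwise.

A *table* is a step function $S(t)=s_0+\sum_js_j\mathbf 1[t>\tau_j]$ with finitely many jumps $\tau_j$. A *program* acts on $O(1)$ real registers, which initially hold the coordinates of $x$. In one *round* it computes new registers. Each new register is a sum of $O(1)$ terms
$$S(t)\,y,$$
where $S$ is a table and $t,y$ are affine functions of the old registers. Taking $S=1$ copies a register, and taking $y=1$ evaluates a table. The last round produces the output.

For $Y\ge1$, call a program *$Y$-safe* on a set $G$ of inputs if the following hold:

- Its constants (the $s_j$, the $\tau_j$ and the affine coefficients) have modulus at most $Y$.
- For inputs in $G$, every term $S(t)y$ has $|y|\le Y$ and $|t-\tau_j|\ge1/Y$ for all $j$.

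**Lemma 4.** *Suppose a program has $R=O(1)$ rounds, has tables with at most $m$ jumps ($m\ge1$), and is $Y$-safe on $G$. Then it agrees on $G$ with a ReLU network of depth $2R$ that has $O(m)$ nonzero weights, each of modulus $O(Y^3)$.*

*Proof.* Apply (1) with $\Lambda=Y^2$ to each $\mathbf 1[t>\tau_j]\,y$, and write $s_0y=s_0\rho(y)-s_0\rho(-y)$. A round becomes a network with one hidden layer of $O(m)$ neurons. It has $O(1)$ inputs and outputs, hence $O(m)$ weights. Between consecutive rounds, pass each register $z$ through a layer $(\rho(z),\rho(-z))$, from which the next round reads $z=\rho(z)-\rho(-z)$. There are $2R-1$ hidden layers and still $O(m)$ weights. ∎

### 3.2. Smooth functions

**Proposition 5.** *Let $f\in\mathcal F_{\beta,d,B}$, $\eta,\mu\in(0,\frac12)$ and $k=\lceil\beta/(2d)\rceil$. There is a program with $k+1$ rounds and tables with $O(\eta^{-d/\beta})$ jumps which, outside a subset of $I^d$ of measure at most $\mu$, is $(\eta\mu)^{-O(1)}$-safe and computes $f$ to within $\eta$. The constants depend only on $\beta,d,B$.*

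*Proof.* Translate the cube to $[0,1]^d$; the first round absorbs this affine change. For an integer $q$ to be chosen, divide the cube into $m=q^d$ cells of side $1/q$, and put $h=m^{-k}$. Note that $h^2\le q^{-\beta}$.

*Step 1: expand in exponentials.* Let $F(u)=f(\log u_1,\dots,\log u_d)$ on $[1,e]^d$. Each derivative of $F$ of order at most $n$ is a sum of such derivatives of $f$, evaluated at $\log u$, times fixed smooth functions. Hence $\|F\|_\beta=O(1)$.

The image of a cell $Q$ under $u_i=e^{x_i}$ has diameter $O(1/q)$. Take the degree $n$ Taylor polynomial of $F$ at a point of this image and expand it in the monomials $u^\alpha=e^{\alpha\cdot x}$. This gives coefficients $c_\alpha(Q)=O(1)$ with
$$f(x)=\sum_{|\alpha|\le n}c_\alpha(Q)\,e^{\alpha\cdot x}+O(q^{-\beta})\qquad(x\in Q).\tag{2}$$

*Step 2: compute the exponentials.* For each $\alpha$ with $0<|\alpha|\le n$, in parallel, start from the affine values $(t,y,w)=(\alpha\cdot x,\ 1,\ 1+\alpha\cdot x)$. In round $j=1,\dots,k$, remove the leading digit of $t$:
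$$(t,\ y,\ w)\ \leftarrow\ (t-a,\ \ e^ay,\ \ e^aw-ae^ay),\qquad a=m^{-j}\lfloor m^jt\rfloor.\tag{3}$$
Initially $0\le t\le n$, and after round $j$ we have $0\le t<m^{-j}$. So on the range of $t$ that occurs, $a$, $e^a$ and $ae^a$ are step functions of $t$ with $O(m)$ jumps, all in $h\mathbb Z$. Thus (3) is one round; the jump points themselves are discarded in Step 4.

The update preserves the two identities
$$ye^t=e^{\alpha\cdot x},\qquad w=y(1+t).$$
Hence these registers stay $O(1)$, and the final value $w_\alpha$ of $w$ satisfies
$$|e^{\alpha\cdot x}-w_\alpha|=y\,(e^t-1-t)\le e^nh^2\le e^nq^{-\beta}.\tag{4}$$
For $\alpha=0$ put $w_0=1$.

*Step 3: apply the coefficients.* In round 1 also compute
$$J=\sum_{i=1}^dq^{i-1}\lfloor qx_i\rfloor,$$
and copy it through the later rounds. This integer identifies the cell $Q$ containing $x$. So $c_\alpha(Q)=S_\alpha(J)$ for a table $S_\alpha$ with at most $m$ jumps, placed at half-integers. Round $k+1$ outputs
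$$\sum_{|\alpha|\le n}S_\alpha(J)\,w_\alpha .$$
By (2) and (4) the error is $O(q^{-\beta})$. This is at most $\eta$ for a suitable $q=O(\eta^{-1/\beta})$.

*Step 4: avoid the jumps.* Discard every $x$ with $\operatorname{dist}(\alpha\cdot x,h\mathbb Z)<\delta$ for some $0<|\alpha|\le n+1$. Each $\alpha$ removes measure at most $2\delta/h$: as a coordinate with $\alpha_i\ne0$ runs through $[0,1]$, the value $\alpha\cdot x$ runs uniformly through a whole number of periods $h$. So $\delta=c\mu h$, with $c$ small, removes measure at most $\mu$.

In rounds $1,\dots,k$, all jumps lie in $h\mathbb Z$, and every table argument is congruent modulo $h$ to one of these $\alpha\cdot x$. On the remaining set the arguments are therefore at distance at least $\delta$ from the jumps. In the last round the distance is at least $\frac12$. The program's constants are $O(m)$, so it is $O(m/\delta)$-safe, and $m/\delta\le(\eta\mu)^{-O(1)}$. ∎

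### 3.3. Discontinuities

Set $\mu=c_1\varepsilon^p$, with a small constant $c_1$ fixed below. In case (a), use Proposition 5 with $\eta=\varepsilon/4$.

In cases (b) and (c), divide $I^d$ into $2^{rd}$ cubes $Q$ of side $2^{-r}$. On each $Q$ we have $\chi_K=\mathbf 1[u_Q\ge0]$, where $u_Q(x)=x_i+\gamma_Q(\hat x_i)$ for some $i=i(Q)$ and $\gamma_Q\in\mathcal F_{\beta,d-1,B}$. Run the following in parallel, copying $x$ and any finished outputs:

- Proposition 5 for each $\gamma_Q$, with $\eta=\mu$, giving $\tilde u_Q=x_i+\tilde\gamma_Q$;
- Proposition 5 for $g$, with $\eta=\varepsilon/4$, giving $\tilde g$ (in case (b), simply $\tilde g=1$);
- the computation of the index $J$ of the cube containing $x$, as in Step 3 with $q=2^r$.

The tables have $O(\mu^{-(d-1)/\beta}+\varepsilon^{-d/\beta'})=O(\varepsilon^{-\nu})$ jumps.

Discard the exceptional sets of these programs, the points within $\mu$ of a face of some $Q$, and the sets $\{|u_Q|\le2\mu\}$. Each of the last has measure at most $4\mu$, by integration in $x_i$. In total we discard measure $O(\mu)$.

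On what remains, every $\tilde u_Q$ has the sign of $u_Q$ and modulus at least $\mu$. Let $J_Q$ be the index of $Q$. Two more rounds compute first $v_Q=\mathbf 1[\tilde u_Q>0]\,\tilde g$ and then
$$\sum_Q\mathbf 1\big[J_Q-\tfrac12<J\le J_Q+\tfrac12\big]\,v_Q=\chi_K\,\tilde g .$$
The program is $\varepsilon^{-O(1)}$-safe on the remaining set. It has $\lceil\lambda/2\rceil+3$ rounds, where $\lambda=\frac\beta{d-1}$ in (b), and $\lambda=\max\{\frac\beta{d-1},\frac{\beta'}d\}=\max\{1,\frac1p\}\frac\beta{d-1}$ in (c).

### 3.4. Rounding and clipping

In all three cases Lemma 4 now gives a network of constant depth $L$ with the required number of weights. Its error is at most $\varepsilon/4$ outside a set of measure $O(\mu)$. Choose $1\le W\le\varepsilon^{-O(1)}$ bounding both the number of nonzero weights and the sum of their moduli.

Round each weight toward zero to a multiple of $\Delta=2^{-s\lceil\log_2(1/\varepsilon)\rceil}\le\varepsilon^s$. On $I^d$, the outputs of layer $\ell$ are bounded by $W^\ell$ both before and after rounding. Their largest change $E_\ell$ satisfies $E_0=0$ and $E_\ell\le WE_{\ell-1}+\Delta W^\ell$. Hence $E_L\le L\Delta W^L\le\varepsilon/4$ for a large constant $s$.

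Let $[a,b]$ be the range prescribed in Theorem 1; it contains the values of $f$. Clip the output to this range by
$$z\mapsto a+\rho(z-a)-\rho(z-b).$$
This adds one layer, multiplies the number of weights by $O(1)$, and does not increase the pointwise error. Since $a$ and $b$ are integers, the resulting network $\Phi$ is $(s,\varepsilon)$-quantized if $s$ is large enough. For small $c_1$,
$$\|f-\Phi\|_p^p\le(\varepsilon/2)^p+(b-a)^p\,O(\mu)<\varepsilon^p.$$

The depth is $2\lceil\beta/(2d)\rceil+3$ in (a), and $2\lceil\lambda/2\rceil+7<\lambda+9$ in (b) and (c). In (a) the bound on the number of weights does not involve $\mu$, so it is independent of $p$. ∎

## 4. Proof of Theorem 2

**Counting networks.** Consider a network with at most $M$ nonzero weights, all in $\mathcal W_\varepsilon$. Regard a bias as a weight from a constant node. At most $2M$ hidden neurons touch a nonzero weight, and the others have no effect. After numbering these neurons, the computed function is determined by a list of at most $M$ triples (source, target, value). So there are at most
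$$\big(1+(2M+d+2)^2|\mathcal W_\varepsilon|\big)^M\tag{5}$$
such functions. For $M\le\varepsilon^{-\nu}$ this is at most $\varepsilon^{-CM}$, with $C=C(d,\nu,C_0)$.

Let $U$ be the open ball $\{\|\gamma\|_\beta<\min\{B,\frac12\}\}$ in the Banach space of functions on $I^{d-1}$ with finite $\|\cdot\|_\beta$. For $\gamma\in U$ put $H_\gamma(x)=\mathbf 1[x_1+\gamma(\hat x_1)\ge0]$. Both parts of the theorem follow from one local statement.

**Lemma 6.** *For every nonempty open $V\subset U$ there are $c,\varepsilon_0>0$, independent of $\varrho$ and of the choice of the sets $\mathcal W_\varepsilon$, such that for each $\varepsilon<\varepsilon_0$ some $\gamma\in V$ has $M_\varepsilon(H_\gamma)\ge c\,\varepsilon^{-\nu}/\log_2(1/\varepsilon)$.*

*Proof.* Fix $\gamma_0\in V$ and a smooth $\phi\ge0$ with integral $1$ and compact support in $(0,1)^{d-1}$. Divide $I^{d-1}$ into $m=q^{d-1}$ cubes of side $1/q$, with lower corners $z_j$. For $\omega\in\{0,1\}^m$ put
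$$\gamma_\omega(z)=\gamma_0(z)+aq^{-\beta}\sum_{j=1}^m\omega_j\,\phi\big(q(z-z_j)\big).$$
The bumps have disjoint supports, so the derivatives of $\gamma_\omega-\gamma_0$ of order $\ell\le n+1$ are $O(aq^{\ell-\beta})$. Between points $z$ and $z'$, those of order $n$ therefore vary by
$$O\big(aq^{-\sigma}\min\{1,q|z-z'|\}\big)=O\big(a|z-z'|^\sigma\big).$$
Thus $\|\gamma_\omega-\gamma_0\|_\beta=O(a)$. Fix $a>0$ so small that $\gamma_\omega\in V$ for all $q$ and $\omega$.

Switching on the $j$-th bump changes the horizon function from $0$ to $1$ on a set $D_j$ of volume $aq^{-\beta}/m$. These sets are disjoint, and $H_{\gamma_\omega}=\omega_j$ on $D_j$.

Given a measurable $F$, put $\omega^F_j=1$ if $F>\frac12$ on at least half of $D_j$, and $\omega^F_j=0$ otherwise. Each $j$ with $\omega_j\ne\omega^F_j$ contributes at least $2^{-p-1}aq^{-\beta}/m$ to $\|H_{\gamma_\omega}-F\|_p^p$.

For small $\varepsilon$, let $q$ be the largest positive integer with $2^{-p-3}aq^{-\beta}\ge\varepsilon^p$, so that $m\asymp\varepsilon^{-\nu}$. Then $\|H_{\gamma_\omega}-F\|_p\le\varepsilon$ forces $\omega$ and $\omega^F$ to differ in at most $m/4$ places. By Hoeffding's bound this holds for at most a fraction $e^{-m/8}$ of all $\omega$. So at least $e^{m/8}$ functions are needed to approximate all the $H_{\gamma_\omega}$.

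Let $M=\max_\omega M_\varepsilon(H_{\gamma_\omega})$. By (5), either $M>\varepsilon^{-\nu}$ or $\varepsilon^{-CM}\ge e^{m/8}$. Both alternatives give the claim. ∎

For part (a), take $V=U$. Since $M_\varepsilon\ge1$, decreasing $c$ covers the range $\varepsilon_0\le\varepsilon<\frac12$.

For part (b), put
$$U_j=\{\gamma\in U:\ M_\varepsilon(H_\gamma)>\psi(\varepsilon)\text{ for some }\varepsilon<1/j\},\qquad j\ge2.$$
By Lemma 6, $U_j$ is dense in $U$. For fixed $\varepsilon$, the defining condition says that $H_\gamma$ is at distance greater than $\varepsilon$ from each of finitely many functions, by (5). Since $\|H_\gamma-H_{\gamma'}\|_p^p=\|\gamma-\gamma'\|_{L^1}\le\|\gamma-\gamma'\|_\beta$, this condition is open. So $U_j$ is open. Baire's theorem gives $\gamma\in\bigcap_jU_j$, and $f=H_\gamma$ is the required function. ∎

## 5. Proof of Theorem 3

**On every line, $\Phi$ has at most $P$ affine pieces.** Consider an interval of the line on which all outputs of some layer are affine. A neuron in the next hidden layer has at most one breakpoint in this interval, and none if it has no nonzero incoming edge. A hidden layer has at most $N-2$ neurons. Proceeding one layer at a time therefore gives at most $(N-1)^{L-1}$ pieces.

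Now go one hidden layer further. A neuron there with $i\ge1$ nonzero incoming edges receives an input with at most $i+1$ affine pieces on the interval. Its ReLU adds at most $i+1\le2i$ breakpoints. A neuron with no such edge is constant. Hence two consecutive hidden layers, or a single one, cut the interval into at most $2M+1$ pieces. The $L-1$ hidden layers form $\lfloor L/2\rfloor$ such groups, which gives at most $(2M+1)^{\lfloor L/2\rfloor}$ pieces.

**Second differences.** Since $\Omega$ is connected and $f$ is not affine, its Hessian is nonzero somewhere. After changing the signs of $f$ and $\Phi$ if necessary, we have $\partial_v^2f\ge\kappa>0$ on some cube $D\subset\Omega$, where $v$ is a unit vector parallel to an edge of $D$. Let $b$ be the side length of $D$.

Cut a segment crossing $D$ in direction $v$ into $2P$ intervals of length $3h$, where $h=b/(6P)$. On at least $P$ of them $\Phi$ is affine. On such an interval $[a,a+3h]$, the error $E=f-\Phi$ satisfies $E''\ge\kappa$, so
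$$E(t)-2E(t+h)+E(t+2h)\ge\kappa h^2\qquad(a\le t\le a+h).$$
One of these three values of $E$ has modulus at least $\kappa h^2/4$. Integrating in $t$ gives $\int_a^{a+3h}|E|^p\ge h(\kappa h^2/4)^p$. Summing over the $P$ intervals and integrating over all parallel segments, we obtain
$$\|f-\Phi\|_{L^p(\Omega)}^p\ \ge\ \frac{b^d}{6}\left(\frac{\kappa b^2}{144\,P^2}\right)^p.\qquad∎$$
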